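\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\bfR}{\mathbb{R}}
\newcommand{\bfC}{\mathbb{C}}
\newcommand{\bfH}{\mathbb{H}}
\newcommand{\zb}{{\bar z}}
\newcommand{\SO}{\mathrm{SO}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bonnet pairs and null vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Bonnet \cite{Bon} asked to what extent a surface in $\bfR^3$ is determined by
its metric and its mean curvature. Two non-congruent surfaces which share these
data are called a Bonnet pair. Bianchi \cite{Bia} related such pairs to
isothermic surfaces in $S^3$, and Kamberov, Pedit and Pinkall \cite{KPP}
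obtained all of them, on a simply connected domain, from an explicit
quaternionic formula. That formula underlies the construction of compact Bonnet
pairs by Bobenko, Hoffmann and Sageman-Furnas \cite{BHS}. The proof in
\cite{KPP} rests on a general theory of spin transformations: one derives a
Dirac equation with a potential, splits the derivative of the Gauss map into
types, and finds how the potential changes the mean curvature. Bobenko
\cite{Bob} gave a treatment by moving frames and Hopf differentials. In
\cite{BHS} one direction is verified in isothermic coordinates, by checking
closedness term by term and then comparing Laplacians. The most recent proof we
know, by Burstall, Hoffmann, Pedit and Sageman-Furnas \cite{BHPS}, uses the
retraction form and the splitting of $\Lambda^2\bfR^4$. It has a separate
argument with isotropic $3$-planes for the converse, and it assumes that the two
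second fundamental forms agree nowhere.

Here we deduce both directions of the theorem of \cite{KPP}, with no extra
hypothesis, from one application of the product rule (Lemma~\ref{lem:key}). The
differential of a conformal immersion is given by a null vector
$\phi\in\bfC^3$, and the single vector $\phi_\zb$ records both its closedness
and the mean curvature. A dual surface is a map $g$ with $g_\zb$ parallel to
$\phi$. As a complex quaternion $\phi$ has square zero, so the two products
$\phi g_\zb$ and $g_\zb\phi$ vanish as soon as they are equal. Their equality
is the equality of the two mean curvatures, and their vanishing supplies all the
integrability conditions. Thus we need no Dirac equation, no transformation law
for the mean curvature and no structure equations, and we never differentiate a
normal. Section~\ref{sec:null} contains this computation, and
Section~\ref{sec:pairs} the theorem.

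Our contribution is Lemma~\ref{lem:key} and its use in both directions. The
facts in Lemma~\ref{lem:dict} are classical, and the nilpotency of $\phi$ is
familiar from the description of surfaces by $2\times2$ matrices \cite{Bob}. The
algebraic part of the converse, namely the formulas \eqref{eqn:inverse} and the
idea of rotating one partner to avoid their pole, is taken from \cite{KPP}.

\section{Surface theory with null vectors}\label{sec:null}
Throughout, $M$ is a connected Riemann surface with complex structure $J$, all
maps are smooth, $z=x+iy$ is any local holomorphic coordinate, and
\[
\partial_z=\tfrac12(\partial_x-i\partial_y)\,,\qquad
\partial_\zb=\tfrac12(\partial_x+i\partial_y)\,.
\]
We identify $\bfR^3$ with $\Im\bfH$ and compute in $\bfH\otimes_\bfR\bfC$, so
the scalar $i$ commutes with everything. Except in $\zb$, a bar denotes
quaternionic conjugation. For $u,v\in\bfC^3=\Im\bfH\otimes_\bfR\bfC$,
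\begin{equation}\label{eqn:product}
uv=-\langle u,v\rangle+u\times v\,,
\end{equation}
where both products on the right are complex bilinear. The components of
$u\times v$ are, up to sign, the $2\times2$ minors of $(u,v)$. Hence
$u\times v=0$ exactly when $u$ and $v$ are linearly dependent over $\bfC$.

\begin{Definition}
An $\bfR^3$-valued $1$-form $\alpha=\alpha_1dx+\alpha_2dy$, not necessarily
closed, is {\em conformal} if $\alpha_1$ and $\alpha_2$ are everywhere
orthogonal and of equal non-zero length. Its {\em normal} is
$N=\alpha_1\times\alpha_2/|\alpha_1|^2$. An $\bfR^3$-valued $1$-form $\tau$,
which may have zeros, is {\em anti-conformal} with respect to $\alpha$ if
$\tau\circ J=-N\tau$.
\end{Definition}

To a conformal form we attach the vector
$\phi=\alpha(\partial_z)=\frac12(\alpha_1-i\alpha_2)$. It satisfies
$\langle\phi,\phi\rangle=0$, so by \eqref{eqn:product}
\begin{equation}\label{eqn:null}
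\phi^2=0\,,\qquad \phi\neq0\,.
\end{equation}
A map $f:M\to\bfR^3$ is a conformal immersion when $df$ is conformal. Its mean
curvature is $H=\langle f_{xx}+f_{yy},N\rangle/(2|f_x|^2)$; the opposite sign
convention would change nothing below.

\begin{Lemma}\label{lem:dict}
Let $\alpha$ be conformal and $\phi=\alpha(\partial_z)$.
\begin{enumerate}
\item[(i)] $\alpha$ is closed if and only if $\phi_\zb$ takes values in
$\bfR^3$.
\item[(ii)] For $g:M\to\bfR^3$, the form $dg$ is anti-conformal with respect to
$\alpha$ if and only if $g_\zb\in\bfC\phi$ at every point.
\item[(iii)] Let $f_\pm$ be conformal immersions with $df_+=R\,df_-$, where
$R:M\to\SO(3)$. Then $H_+=H_-$ if and only if
$(f_+)_{z\zb}=R\,(f_-)_{z\zb}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $4\phi_\zb=(\partial_x\alpha_1+\partial_y\alpha_2)
+i(\partial_y\alpha_1-\partial_x\alpha_2)$.

(ii) As $N^2=-1$, anti-conformality amounts to $g_y=-Ng_x$. By
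\eqref{eqn:product} this says that $g_x=s\alpha_1+t\alpha_2$ and
$g_y=t\alpha_1-s\alpha_2$ with $s,t$ real, that is, $g_\zb=(s+it)\phi$.

(iii) For a conformal immersion $f$, applying $\partial_\zb$ to
$\langle f_z,f_z\rangle=0$ shows that $f_{z\zb}\in\bfR^3$ is normal. Thus
$f_{z\zb}=\frac12H\,f_x\times f_y$, and the claim follows because rotations
preserve cross products.
\end{proof}

For a non-zero quaternion $\lambda$ put $T_\lambda v=\bar\lambda v\lambda$.
This is a rotation of $\bfR^3$ followed by the dilation by $|\lambda|^2$, and
$T_{\lambda\mu}=T_\mu T_\lambda$. On unit quaternions, $\lambda\mapsto T_\lambda$
is the double covering $S^3\to\SO(3)$. If $\alpha$ is conformal and
$\lambda:M\to\bfH\setminus\{0\}$, then the {\em spin transform}
$T_\lambda\alpha$ is again conformal, with null vector $T_\lambda\phi$.

Given $g:M\to\bfR^3$ and a real constant $\epsilon\neq0$, we write from now on
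\begin{equation}\label{eqn:notation}
\lambda_\pm=g\pm\epsilon\,,\qquad T_\pm=T_{\lambda_\pm}\,,\qquad
r=|\lambda_\pm|^2=|g|^2+\epsilon^2\,.
\end{equation}

\begin{Lemma}\label{lem:key}
Let $\alpha$ be conformal, $\phi=\alpha(\partial_z)$ and
$D_\pm=T_\pm^{-1}\big((T_\pm\phi)_\zb\big)$. Then
\[
D_+=D_-\quad\Longleftrightarrow\quad g_\zb\in\bfC\phi
\quad\Longleftrightarrow\quad D_+=D_-=\phi_\zb\,.
\]
\end{Lemma}

\begin{proof}
Since $(\lambda_\pm)_\zb=g_\zb$, $(\bar\lambda_\pm)_\zb=-g_\zb$ and
$\lambda_\pm^{-1}=\bar\lambda_\pm/r$, the product rule gives
\begin{equation}\label{eqn:key}
D_\pm=\bar\lambda_\pm^{-1}(\bar\lambda_\pm\phi\lambda_\pm)_\zb\,\lambda_\pm^{-1}
=\phi_\zb+\frac1r\big(\phi g_\zb\,\bar\lambda_\pm-\lambda_\pm\,g_\zb\phi\big)\,.
\end{equation}
Now $\lambda_+-\lambda_-=\bar\lambda_+-\bar\lambda_-=2\epsilon$, and therefore
\begin{equation}\label{eqn:difference}
D_+-D_-=\frac{2\epsilon}{r}\,(\phi g_\zb-g_\zb\phi)
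=\frac{4\epsilon}{r}\,\phi\times g_\zb\,.
\end{equation}
So $D_+=D_-$ implies $g_\zb\in\bfC\phi$. This in turn implies
$\phi g_\zb=g_\zb\phi=0$ by \eqref{eqn:null}, and then \eqref{eqn:key} reads
$D_\pm=\phi_\zb$.
\end{proof}

\section{Dual surfaces and Bonnet pairs}\label{sec:pairs}
We use the following two notions in the sense of \cite{KPP}.

\begin{Definition}
A {\em dual surface} of a conformal immersion $f:M\to\bfR^3$ is a non-constant
map $f^*:M\to\bfR^3$ whose differential is anti-conformal with respect to $df$.
On a simply connected $M$, we call $f$ {\em isothermic} if it has a dual surface.
\end{Definition}

\begin{Definition}
A {\em Bonnet pair} consists of conformal immersions $f_\pm:M\to\bfR^3$ with
equal induced metrics and equal mean curvatures, such that no orientation
preserving Euclidean motion takes $f_-$ to $f_+$.
\end{Definition}

Neither umbilics nor zeros of $df^*$ are excluded. Part (b) below spells out
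the statement that each Bonnet pair comes from a $3$-parameter family of
isothermic surfaces, unique up to scaling and parametrized by the rotations of
one partner against the other.

\begin{Theorem}[Kamberov, Pedit, Pinkall]\label{thm:main}
Let $M$ be simply connected.
\begin{enumerate}
\item[(a)] Let $f$ be isothermic with dual surface $f^*$, let $g=f^*+a$ with
$a\in\bfR^3$, and let $\lambda_\pm=g\pm\epsilon$ with
$\epsilon\in\bfR\setminus\{0\}$. Then the forms $\bar\lambda_\pm\,df\,\lambda_\pm$
are exact, and their primitives $f_\pm$ are a Bonnet pair. We say that
$(f,g,\epsilon)$ {\em generates} $(f_+,f_-)$.
\item[(b)] Let $f_\pm$ be any Bonnet pair. There is a set $Z\subset S^3$ of
measure zero and, for each $q\in S^3\setminus Z$, an isothermic surface $f_q$
with dual surface $g_q$ such that $(f_q,g_q,1)$ generates $(T_qf_+,f_-)$.

Every triple $(f,g,\epsilon)$ which generates $(Af_+,f_-)$ for some
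$A\in\SO(3)$ equals exactly one of these, up to a translation of $f$ and a
scaling $(f,g,\epsilon)\mapsto(c^{-2}f,cg,c\epsilon)$ with
$c\in\bfR\setminus\{0\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In the notation \eqref{eqn:notation} we have $T_+T_-^{-1}=T_\mu$, where
\begin{equation}\label{eqn:Cayley}
\mu=(g-\epsilon)^{-1}(g+\epsilon)=1+2\epsilon(g-\epsilon)^{-1}\,.
\end{equation}
The map $g\mapsto\mu$ is a diffeomorphism from $\bfH\setminus\{\epsilon\}$ to
$\bfH\setminus\{1\}$, and $|\mu|=1$ exactly when $g$ is equidistant from
$\pm\epsilon$. So it restricts to a diffeomorphism $\bfR^3\to S^3\setminus\{1\}$.

(a) Take $\alpha=df$. By Lemma~\ref{lem:dict}(ii) and Lemma~\ref{lem:key},
\begin{equation}\label{eqn:Laplace}
(T_\pm f_z)_\zb=T_\pm f_{z\zb}\,.
\end{equation}
The right hand side lies in $\bfR^3$, so by Lemma~\ref{lem:dict}(i) the forms
$T_\pm df$ are closed and integrate to conformal immersions $f_\pm$. The rotation
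$T_\mu$ takes $df_-$ to $df_+$ and, by \eqref{eqn:Laplace}, $(f_-)_{z\zb}$ to
$(f_+)_{z\zb}$. Hence the metrics agree, and so do the mean curvatures by
Lemma~\ref{lem:dict}(iii). A rotation is determined by its restriction to a
plane. If $f_\pm$ were congruent, $T_\mu$ would therefore be constant, and with
it $\mu$ and $g$. But $f^*$ is not constant.

(b) Since the metrics agree, $df_+=R\,df_-$ for a unique smooth
$R:M\to\SO(3)$. As $M$ is simply connected, $R=T_\nu$ with $\nu:M\to S^3$, and
$\nu$ is not constant because $f_\pm$ are not congruent. The set $Z=\bar\nu(M)$
is a smooth image of a surface, so it has measure zero in $S^3$. For $q\notin Z$
the map $\mu=\nu q$ omits the value $1$. With $\epsilon=1$ we can thus solve
\eqref{eqn:Cayley} for a non-constant $g:M\to\bfR^3$, and then define a conformal
form $\alpha$:
\begin{equation}\label{eqn:inverse}
g=1+2(\nu q-1)^{-1}\,,\qquad \alpha=T_-^{-1}df_-\,.
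\end{equation}
By construction $T_-\alpha=df_-$ and $T_+\alpha=T_\mu\,df_-=d(T_qf_+)$. The
immersions $f_-$ and $T_qf_+$ have the same mean curvature, which by
Lemma~\ref{lem:dict}(iii) means $D_+=D_-$. Lemma~\ref{lem:key} now yields
\[
\phi_\zb=D_-=T_-^{-1}(f_-)_{z\zb}\in\bfR^3\qquad\text{and}\qquad
g_\zb\in\bfC\phi\,.
\]
By Lemma~\ref{lem:dict}(i) and (ii), $\alpha$ is the differential of a conformal
immersion $f_q$ with dual surface $g_q=g$.

Finally, let $(f,g,\epsilon)$ generate $(Af_+,f_-)$. The scalings do not change
the forms $T_\pm df$, and exactly one of them makes $\epsilon=1$. The map $\mu$
of \eqref{eqn:Cayley} satisfies $T_\mu=AT_\nu$, so $\mu=\nu q$ for a unique
constant $q\in S^3$. Since $\mu$ omits $1$ we have $q\notin Z$, and $g$ and $df$
are given by \eqref{eqn:inverse}.
\end{proof}

\begin{Remark}
The following complements are not needed for the proof.
\begin{enumerate}
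\item The three parameters are visible in $f_q$ alone. By \eqref{eqn:inverse},
$4\,df_q=T_{\nu q-1}\,df_-$. If $df_q=s^2df_{q'}$ for a real constant $s$, then
$\nu q-1=s(\nu q'-1)$ for a suitable choice of the sign of $s$. Thus
$\nu(q-sq')=1-s$, and since $\nu$ is not constant, $s=1$ and $q=q'$.
\item Equation \eqref{eqn:Laplace} also gives the value $H_\pm=H/r$ of the common
mean curvature, because $T_\pm u\times T_\pm v=r\,T_\pm(u\times v)$.
\item The identity \eqref{eqn:difference} holds equally with $\partial_z$ in
place of $\partial_\zb$. The normals of $f_\pm$ are $N_\pm=T_\pm N/r$, and
$N\times f_z=if_z$. Taking the inner product with $rN$, we find for the Hopf
differentials $Q_\pm=\langle(f_\pm)_{zz},N_\pm\rangle$ that
\[
Q_+-Q_-=4i\epsilon\,\langle f_z,f^*_z\rangle\,.
\]
This is the counterpart of the formula in \cite{BHPS} for the difference of the
second fundamental forms, and it remains valid where that difference vanishes.
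\end{enumerate}
\end{Remark}

\end{document}
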